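\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\mytitle}{Error-free state transfer and entanglement through a lossy quantum bus}
\newcommand{\supp}[1]{(Supplementary Information, Sec.~\ref{#1})}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}{\kappa_\mathrm{b}}
\newcommand{\kc}{\kappa_\mathrm{c}}
\newcommand{\nb}{\bar{n}}
\newcommand{\nth}{n_\mathrm{th}}

\begin{document}

\begin{abstract}\textbf{
Photon loss in the resonator that joins two superconducting modules limits the operations between them.
Multi-photon encodings reduce the resulting errors \cite{Burkhart}, and heralding on a dark mode removes them, but succeeds at most half of the time \cite{Teoh}.
We show theoretically that neither fidelity nor success probability has to be given up.
For a zero-temperature, single-mode bus with any loss rate, one conversion pulse, ideal local operations and classical communication produce an exact Bell state with probability one, and hence exact state transfer.
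Local squeezing confines all of the noise to two auxiliary modes, which are then measured without mixing the remaining state.
The protocol works at every nonzero transfer efficiency $\eta$, with a mean photon number of order $1/\sqrt{\eta}$, which is optimal up to a constant.
For the link of Ref.~\cite{Burkhart}, 2.1 photons per cavity suffice, and a variant with an additional pump needs only one.
We also prove that Fock, binomial and cat states cannot achieve this in any bounded number of pulses, and we bound the errors caused by cavity decay and thermal noise.
}\end{abstract}

\title{\mytitle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A link between quantum processors should deliver an entangled pair that is both faithful and available on demand.
Photon loss usually forces a choice between the two.
Burkhart \emph{et al.} \cite{Burkhart} explored this choice with two cavities coupled to a standing-wave mode of a coaxial cable.
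Tracking loss in a cat code gave state transfer with fidelity 0.92, where loss alone would have allowed 0.97.
Two-photon interference followed by parity checks gave a Bell state with fidelity 0.94 in 79\% of attempts.
The authors left open the construction of entangling schemes that bus loss does not affect.

Better cables have since raised transfer fidelities to 98--99\% \cite{Niu,Huang}.
At fixed cable quality, shaped pulses \cite{Chang,Deng} and larger codes \cite{Michael,GKP} reduce the error without eliminating it, while time-bin encoding \cite{Kurpiers} turns it into a heralded failure.
The closest earlier protocol is the dark mode measurement of Teoh \emph{et al.} \cite{Teoh}.
It uses cat states to herald a Bell state that is ideally unaffected by bus loss, with success probability at most $1/2$.
In this work we reach unit fidelity and unit success probability together, which to our knowledge has not been shown for a lossy link in finite time.

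We use the model of Refs.~\cite{Burkhart,Teoh}.
Two cavities $\hat a_{1,2}$ exchange photons at a common rate $g$ with a bus that decays at rate $\kb$.
Of the combinations $\hat a_\pm=(\hat a_1\pm\hat a_2)/\sqrt2$, only the bright mode $\hat a_-$ couples to the bus.
A pulse of any length and detuning therefore acts as
\begin{equation}\label{eq:link}
\hat a_+\rightarrow\hat a_+,\qquad
\hat a_-\rightarrow r\,\hat a_-+\sqrt{\ell}\,\hat e ,
\end{equation}
where $\ell=1-|r|^2$ and $\hat e$ is an environment mode in vacuum \supp{sec:link}.
A photon passes from one cavity to the other with efficiency $\eta=|1-r|^2/4$.
Local operations and classical communication (LOCC) are taken to be ideal.

Our main result is the following.
\emph{For every pulse with $\eta>0$ and every dimension $d$, one use of equation~(\ref{eq:link}) on a product state of finite energy, followed by LOCC, yields a $d$-dimensional maximally entangled state with fidelity one and probability one.}
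Teleportation \cite{Bennett} then transfers an arbitrary $d$-level state without error.

The protocol uses one auxiliary oscillator in each module, the idler $\hat c_j$.
Each module prepares its cavity and idler in the two-mode squeezed state $\propto\sum_n\lambda^n\ket{n,n}$, with $\nb=\lambda^2/(1-\lambda^2)$ photons per mode.
After the pulse, a local two-mode squeezing gate separates the modes
\begin{equation}\label{eq:modes}
\hat A_j=\frac{\hat a_j-r\lambda\,\hat c_j^\dag}{\sqrt{1-|r|^2\lambda^2}},\qquad
\hat C_j=\frac{\hat c_j-r\lambda\,\hat a_j^\dag}{\sqrt{1-|r|^2\lambda^2}} .
\end{equation}
This gate is matched to the attenuated bright mode.
As a result, $\hat A_-$ is exactly in vacuum however many photons were lost, and only $\hat C_-$ is correlated with the environment.
The same gate is mismatched to the dark mode, so $\hat A_+$ and $\hat C_+$ remain in a pure two-mode squeezed state, with occupation
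\begin{equation}\label{eq:m}
m=\frac{4\eta\,\nb(\nb+1)}{1+\ell\,\nb}.
\end{equation}

Neither module can discard the nonlocal mode $\hat C_-$ on its own.
Instead, both measure the position quadrature of $\hat C_j$, which amounts to measuring those of $\hat C_+$ and $\hat C_-$ separately.
The first measurement squeezes $\hat A_+$, and the second removes the noisy mode.
After an exchange of outcomes and local Gaussian corrections, every run ends in the same pure state \supp{sec:protocol},
\begin{equation}\label{eq:tmsv}
\ket{\Psi_q}=\sqrt{1-q}\,\sum_{n\ge0}q^{n/2}\ket{n}_1\ket{n}_2 ,
\end{equation}
with $q=\tanh^2(s/2)$ and $e^{2s}=2m+1$.
This step gives up some entanglement to gain purity, so it is consistent with the impossibility of Gaussian distillation \cite{Eisert}.
Squeezing with homodyne feedforward \cite{Zhang} and two-mode squeezing around a beamsplitter \cite{Shi} have both been proposed for improving transducers.
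The new element here is the exact removal of the environment at finite squeezing.

Because the state is pure, known results finish the task.
A pure state converts to a $d$-dimensional maximally entangled state with certainty when no Schmidt weight exceeds $1/d$ \cite{Nielsen,Hardy}.
For equation~(\ref{eq:tmsv}) and $d=2$ this is the threshold $q\ge1/2$ studied by Fong, Tullu and Lau \cite{Fong}, who also give an implementation with binary measurements.
In our protocol the condition becomes
\begin{equation}\label{eq:threshold}
2m+1\ge\big(\sqrt d+\sqrt{d-1}\big)^4 ,
\end{equation}
or $m\ge8+6\sqrt2$ for a Bell state.
Since $m$ grows without bound with $\nb$, it can always be met.

The cost of loss is thus paid in photon number.
For the swap pulse of Ref.~\cite{Burkhart}, $\nb=2.1$ is enough.
For any pulse, $\nb=17/\sqrt\eta$ is enough, and no single-pulse protocol can succeed below $0.07/\sqrt\eta$, even with a lossless bus \supp{ssec:cost}.
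The result includes a resonant, overdamped bus, for which $\eta<1/4$.
Sending states into an empty cavity then distributes at most $-\log_2(1-\eta)<0.42$ Bell pairs per pulse, even asymptotically and with unlimited energy \cite{PLOB}.
Our protocol escapes this limit because both modules drive the bus at once.

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{lccccc}
Protocol & Photons per cavity & Pulse (ns) & Success probability & Error, bus loss & Error, with cavity decay\\
\hline
Single photon, any pulse shape & $1/2$ & any & 1 & $>0$ & $\ge0.95\%$\\
Two-photon interference \cite{Burkhart} & 1 & 520 & $<1$ & $>0$ & --\\
Dark mode measurement \cite{Teoh} & any & 323 & $\le1/2$ & 0 & --\\
\hline
This work, with idlers & 2.1 & 632 & 1 & 0 & $\le1.4\%$\\
This work, no idlers & 8 & 323 & 1 & 0 & $\le0.87\%$\\
This work, no idlers, extra pump & 1 & 461 & 1 & 0 & $\le0.31\%$\\
\end{tabular}
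\end{ruledtabular}
\caption{\label{tab:compare}\textbf{Bell state generation over the same link.}
Analytical results for ideal local operations, with $g/2\pi=560$~kHz and $\kb/2\pi=110$~kHz from Ref.~\cite{Burkhart}.
The 520~ns pulse length is quoted from that work.
The last column adds decay of every local mode during the pulse, with lifetime $300~\mu$s, the shorter of the two reported cavity lifetimes.
Dashes mark entries we have not evaluated.}
\end{table*}

For an underdamped bus, $\kb<\sqrt{32}\,g$, the idlers can be dropped.
There is then a pulse with $r=0$, the one used to empty the bright mode in Ref.~\cite{Teoh}.
Applied to two identical squeezed vacua, it leaves the dark mode squeezed and the bright mode in vacuum.
Such states are known from the long-time behavior of oscillators in a common reservoir \cite{Prauzner,Paz,Couvertier}.
Here the state is reached exactly at a finite time, and it gives a Bell state with certainty at $\nb=8$.
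At $\nb=2$, the value used in Ref.~\cite{Teoh}, it gives an exact Bell state with probability 0.54, compared with an ideal 0.37 for cat states.
Adding a sum-frequency pump, as in reservoir engineering \cite{Woolley}, lowers the threshold for certain success to $\nb=1$ when $\kb<4g$ \supp{ssec:noidler}.
This matches the photon number of the two-photon scheme of Ref.~\cite{Burkhart}, with a shorter pulse (Table~\ref{tab:compare}).

Refining the earlier protocols cannot give the same result.
Suppose the cavities enter each pulse in finite superpositions of displaced Fock states, a class that contains the Fock, time-bin, binomial and cat encodings.
We prove that after any bounded number of lossy conversion pulses, of any shape and with any LOCC between them, the modules are unentangled with nonzero probability.
Likewise, no code can be recovered exactly after direct transfer into an empty cavity \supp{sec:comparison}.

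Exactness is a property of the model, so it matters how the protocol degrades.
For any additional noise during the pulse, the infidelity is at most the total occupation of the modes that should have been in vacuum \supp{ssec:bound}.
If the cavities and idlers decay at rate $\kc$ during a pulse of length $T$, this gives $1-F\le3\nb\kc T$.
Without idlers the bound is $\nb\kc T$, and with the extra pump it is $2\kc T$.
For the parameters of Ref.~\cite{Burkhart}, the last two are 0.87\% and 0.31\%.
In the same model, every unheralded single-photon protocol has an error of at least 0.95\%, including adiabatic passage and optimal control \supp{ssec:shaped}.

Finally, a bus with thermal occupation $\nth$ causes an error of at most $\nth$.
Some error is unavoidable in this case: once $\nth>0$, no protocol can make an exact Bell state from one use of equation~(\ref{eq:link}) with $\ell>0$.
The error can still be made arbitrarily small.
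Replacing the last step with the modular quadrature measurement of Gottesman and Preskill \cite{GP} gives, with probability one and at any temperature,
\begin{equation}\label{eq:thermal}
1-F\le2\exp\left(-\frac{\pi}{8}\sqrt{\frac{2m+1}{2\nth+1}}\right)
\end{equation}
\supp{ssec:thermal}.

We have shown that loss in a single-mode bus need not limit either the fidelity or the success probability of operations between modules.
These results are analytical, and Table~\ref{tab:compare} is not a prediction of measured fidelities.
It omits the duration and errors of local operations, self-Kerr, dephasing, converter heating and neighboring cable modes.
Control errors and converter heating contributed several percent in Ref.~\cite{Burkhart}, and our protocols require more demanding local control, including 7.7--15.3~dB of squeezing.
Their benefit is that the dominant link error is traded for operations inside the modules, so a demountable or overdamped cable no longer sets an error floor.
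Whether exact, deterministic entanglement is possible over a link with no lossless mode is a question for future work.

\begin{thebibliography}{99}
\bibitem{Burkhart} L. D. Burkhart \emph{et al.}, Error-detected state transfer and entanglement in a superconducting quantum network, PRX Quantum \textbf{2}, 030321 (2021); values are quoted from arXiv:2004.06168.
\bibitem{Teoh} J. D. Teoh \emph{et al.}, Robust quantum communication through lossy microwave links, arXiv:2509.18547.
\bibitem{Niu} J. Niu \emph{et al.}, Nat. Electron. \textbf{6}, 235 (2023).
\bibitem{Huang} H. Huang \emph{et al.}, High-performance quantum interconnect between bosonic modules beyond transmission loss constraints, arXiv:2512.24926.
\bibitem{Chang} H.-S. Chang \emph{et al.}, Phys. Rev. Lett. \textbf{124}, 240502 (2020).
\bibitem{Deng} X. Deng \emph{et al.}, Unified framework for quantum state transfer through multimode channels, arXiv:2612.33283.
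\bibitem{Michael} M. H. Michael \emph{et al.}, Phys. Rev. X \textbf{6}, 031006 (2016).
\bibitem{GKP} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).
\bibitem{Kurpiers} P. Kurpiers \emph{et al.}, Phys. Rev. Applied \textbf{12}, 044067 (2019).
\bibitem{Bennett} C. H. Bennett \emph{et al.}, Phys. Rev. Lett. \textbf{70}, 1895 (1993).
\bibitem{Eisert} J. Eisert, S. Scheel, and M. B. Plenio, Phys. Rev. Lett. \textbf{89}, 137903 (2002).
\bibitem{Zhang} M. Zhang, C.-L. Zou, and L. Jiang, Phys. Rev. Lett. \textbf{120}, 020502 (2018).
\bibitem{Shi} H. Shi and Q. Zhuang, Optica Quantum \textbf{2}, 475 (2024).
\bibitem{Nielsen} M. A. Nielsen, Phys. Rev. Lett. \textbf{83}, 436 (1999).
\bibitem{Hardy} L. Hardy, Phys. Rev. A \textbf{60}, 1912 (1999).
\bibitem{Fong} P.-T. Fong, R. Tullu, and H.-K. Lau, Optimal continuous- to discrete-variable bipartite entanglement conversion, arXiv:2603.12682.
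\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. \textbf{8}, 15043 (2017).
\bibitem{Prauzner} J. S. Prauzner-Bechcicki, J. Phys. A \textbf{37}, L173 (2004).
\bibitem{Paz} J. P. Paz and A. J. Roncaglia, Phys. Rev. Lett. \textbf{100}, 220401 (2008).
\bibitem{Couvertier} A. Couvertier and T. Yu, Entanglement dynamics of separable squeezed states in finite memory structured reservoir, arXiv:2605.15426.
\bibitem{Woolley} M. J. Woolley and A. A. Clerk, Phys. Rev. A \textbf{89}, 063805 (2014).
\bibitem{GP} D. Gottesman and J. Preskill, Phys. Rev. A \textbf{63}, 022309 (2001).
\bibitem{Vidal} G. Vidal, Phys. Rev. Lett. \textbf{83}, 1046 (1999).
\bibitem{KL} E. Knill and R. Laflamme, Phys. Rev. A \textbf{55}, 900 (1997).
\bibitem{Horodecki} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. A \textbf{60}, 1888 (1999).
\end{thebibliography}

\clearpage
\onecolumngrid
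\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplementary Information for: \mytitle}

\section{Deriving the lossy link}\label{sec:link}

\subsection{Hamiltonian and input-output relation}

For any pair of local operators or variables we write $o_\pm=(o_1\pm o_2)/\sqrt2$.
The conversion Hamiltonian of Ref.~\cite{Burkhart}, with bus mode $\hat b$, is then
\begin{equation}\label{seq:H}
\hat H/\hbar=i\sqrt2\,g\,\big(\hat a_-\hat b^\dag-\hat a_-^\dag\hat b\big)-\Delta\,\hat b^\dag\hat b .
\end{equation}
Including bus decay, the Langevin equations are
\begin{equation}\label{seq:eom}
\dot{\hat a}_+=0,\qquad
\dot{\hat a}_-=-\sqrt2\,g\,\hat b,\qquad
\dot{\hat b}=\sqrt2\,g\,\hat a_-+\Big(i\Delta-\frac{\kb}{2}\Big)\hat b+\sqrt{\kb}\,\hat b_\mathrm{in}.
\end{equation}
Both $g$ and $\Delta$ may depend on time.
By linearity, $\hat a_-(T)$ equals $r\,\hat a_-(0)$ plus a linear combination of $\hat b(0)$ and $\hat b_\mathrm{in}(t)$.
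Preservation of the commutator fixes the squared norm of that combination at $\ell=1-|r|^2$, which gives equation~(\ref{eq:link}).
The mode $\hat e$ is in vacuum when the bus and its reservoir start in vacuum.
Photons left in the bus at time $T$ count as lost.
The coefficient of $\hat a_1(0)$ in $\hat a_2(T)$ is $(1-r)/2$, so $\eta=|1-r|^2/4$.

\subsection{Working points}

For constant $g$ and $\Delta=0$,
\begin{equation}\label{seq:r}
r(T)=e^{-\kb T/4}\Big(\cos\Omega T+\frac{\kb}{4\Omega}\sin\Omega T\Big),\qquad
\Omega=\sqrt{2g^2-\kb^2/16}.
\end{equation}
If $\kb\ge\sqrt{32}\,g$, then $0<r<1$ for all $T>0$, so $0<\eta<1/4$.
Otherwise the swap occurs at $T=\pi/\Omega$, where $r=-e^{-\pi\kb/4\Omega}$, and $r$ first vanishes at
\begin{equation}\label{seq:T0}
T_0=\frac1\Omega\Big(\frac\pi2+\arctan\frac{\kb}{4\Omega}\Big).
\end{equation}
For $g/2\pi=560$~kHz and $\kb/2\pi=110$~kHz we have $\Omega=4.973~\mu\mathrm{s}^{-1}$ and $T_0=323$~ns.
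The swap takes 632~ns, with $r=-0.897$, $\eta=0.899$ and $\ell=0.196$.

\section{Exact entanglement generation}\label{sec:protocol}

\subsection{Isolating the noise}\label{ssec:isolate}

For two modes $\hat a,\hat c$ and $|\mu|<1$, the state $\ket{\mu}\propto e^{\mu\hat a^\dag\hat c^\dag}\ket{0,0}$ is the unique state annihilated by both $\hat a-\mu\hat c^\dag$ and $\hat c-\mu\hat a^\dag$.
Since $\hat a_1^\dag\hat c_1^\dag+\hat a_2^\dag\hat c_2^\dag=\hat a_+^\dag\hat c_+^\dag+\hat a_-^\dag\hat c_-^\dag$, the input $\ket{\lambda}_1\ket{\lambda}_2$ equals $\ket{\lambda}_+\ket{\lambda}_-$.
The pulse leaves the $+$ sector unchanged.
In the $-$ sector,
\begin{equation}\label{seq:key}
\hat a_-(T)-r\lambda\,\hat c_-^\dag=r\big[\hat a_-(0)-\lambda\,\hat c_-^\dag\big]+\sqrt\ell\,\hat e ,
\end{equation}
and both terms on the right annihilate the initial state.
The output is therefore supported on the subspace $\mathcal S$ annihilated by the three independent mode operators
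\begin{equation}\label{seq:null}
\hat N_1=\frac{\hat a_+-\lambda\hat c_+^\dag}{\sqrt{1-\lambda^2}},\qquad
\hat N_2=\frac{\hat c_+-\lambda\hat a_+^\dag}{\sqrt{1-\lambda^2}},\qquad
\hat N_3=\hat A_- .
\end{equation}

Let $\zeta=r\lambda$, so that $|\zeta|<1$.
Equation~(\ref{eq:modes}) is a two-mode squeezing transformation within module $j$, with inverse
\begin{equation}
\hat a_j=\frac{\hat A_j+\zeta\hat C_j^\dag}{\sqrt{1-|\zeta|^2}},\qquad
\hat c_j=\frac{\hat C_j+\zeta\hat A_j^\dag}{\sqrt{1-|\zeta|^2}} .
\end{equation}
Both modules apply the same transformation, so these relations also hold for the $\pm$ modes.
Substitution gives
\begin{equation}
\hat N_1\propto\hat A_+-\mu\,\hat C_+^\dag,\qquad
\hat N_2\propto\hat C_+-\mu\,\hat A_+^\dag,\qquad
\mu=\frac{\lambda-\zeta}{1-\lambda\zeta^*}.
\end{equation}
The identity $|1-\lambda\zeta^*|^2-|\lambda-\zeta|^2=(1-\lambda^2)(1-|\zeta|^2)$ shows that $|\mu|<1$.
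Hence every vector in $\mathcal S$ has the form
\begin{equation}\label{seq:S}
\ket{\mu}_{A_+C_+}\otimes\ket{0}_{A_-}\otimes\ket{\chi}_{C_-}
\end{equation}
for some $\ket\chi$.
The same identity gives the occupation of $\hat A_+$,
\begin{equation}
m=\frac{|\mu|^2}{1-|\mu|^2}
=\frac{\lambda^2|1-r|^2}{(1-\lambda^2)(1-|r|^2\lambda^2)}
=\frac{4\eta\,\nb(\nb+1)}{1+\ell\,\nb},
\end{equation}
where we used $1-|r|^2\lambda^2=(1+\ell\nb)/(\nb+1)$.
This is equation~(\ref{eq:m}).
An equal phase rotation of $\hat A_1$ and $\hat A_2$ makes $\mu$ positive.

\subsection{Measurement and feedforward}\label{ssec:measure}

Let $\hat x_j=(\hat A_j+\hat A_j^\dag)/\sqrt2$ and $\hat y_j=(\hat C_j+\hat C_j^\dag)/\sqrt2$.
The wavefunction of equation~(\ref{seq:S}) is proportional to
\begin{equation}\label{seq:wave}
\exp\Big[-\frac{2m+1}{2}\big(x_+^2+y_+^2\big)+2\sqrt{m(m+1)}\,x_+y_+\Big]\;e^{-x_-^2/2}\;\chi(y_-).
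\end{equation}
The modules measure $\hat y_1$ and $\hat y_2$ and exchange the results, which fixes $y_+$ and $y_-$.
The unknown function $\chi$ now contributes only a constant factor.
Completing the square, the remaining modes are in the state
\begin{equation}
\exp\Big[-\frac{2m+1}{2}\big(x_+-k\,y_+\big)^2-\frac{x_-^2}{2}\Big],\qquad
k=\frac{2\sqrt{m(m+1)}}{2m+1}.
\end{equation}
Each module displaces $x_j$ by $-k(y_1+y_2)/2$.
This shifts $x_+$ by $-ky_+$ and leaves $x_-$ unchanged.
For every outcome and every $\chi$, the result is
\begin{equation}\label{seq:pure}
\exp\Big[-\tfrac12\big(e^{2s}x_+^2+x_-^2\big)\Big],\qquad e^{2s}=2m+1 .
\end{equation}
Both modules then stretch their coordinate by $e^{s/2}$, and module 2 rotates its mode by $\pi$.
The wavefunction becomes
\begin{equation}
\exp\Big[-\frac{\cosh s}{2}\big(x_1^2+x_2^2\big)+\sinh s\;x_1x_2\Big].
\end{equation}
Comparison with the first factor of equation~(\ref{seq:wave}) identifies this as a two-mode squeezed state with occupation $\sinh^2(s/2)$.
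It is $\ket{\Psi_q}$ with $q=\tanh^2(s/2)$.

\subsection{Bell state extraction and state transfer}\label{ssec:extract}

For completeness we give the conversion of Refs.~\cite{Nielsen,Hardy,Fong} in a form valid for infinite Schmidt rank.
Let $\ket\Psi=\sum_n\sqrt{p_n}\ket{n,n}$ with $0<p_n\le1/d$.
Partition $[0,d)$ into consecutive half-open intervals $I_n$ of length $dp_n\le1$.
For $u\in[0,1)$ and $i=0,\dots,d-1$, let $n_i(u)$ label the interval containing $u+i$.
These $d$ labels are distinct, because no $I_n$ contains two points at distance one or more.
Module 1 performs the measurement
\begin{equation}
\hat M_u=\sum_{i=0}^{d-1}\frac{\ket{i}\bra{n_i(u)}}{\sqrt{d\,p_{n_i(u)}}},\qquad
\int_0^1\hat M_u^\dag\hat M_u\,\mathrm{d}u=\sum_n\frac{|I_n|}{d\,p_n}\ket n\bra n=1 .
\end{equation}
Every outcome gives $\hat M_u\ket\Psi=d^{-1/2}\sum_i\ket{i}\ket{n_i(u)}$.
Module 2 receives the labels and maps $\ket{n_i(u)}$ to $\ket i$, which leaves $\ket{\Phi_d}=d^{-1/2}\sum_i\ket{i,i}$.

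For $\ket{\Psi_q}$ the largest weight is $1-q=1/\cosh^2(s/2)$.
It is at most $1/d$ exactly when $e^{s/2}\ge\sqrt d+\sqrt{d-1}$, which is equation~(\ref{eq:threshold}).
Under this condition, the decoder formed by the steps above maps every state supported on $\mathcal S$ to $\ket{\Phi_d}$ and discards no outcome.
Teleportation through $\ket{\Phi_d}$ is the identity channel on a $d$-level system \cite{Bennett}.
Since $m\ge4\eta\nb$, a finite $\nb$ meets the condition whenever $\eta>0$.
This proves the main result.

Below threshold, $q<1/2$, an exact Bell state is obtained with probability $2q$ \cite{Vidal,Fong}.
Alternatively, the modules can store the outputs of $L$ pulses, each starting from an empty bus.
The largest Schmidt weight is then $(1-q)^L$, so a fixed number of pulses gives certain success at any $\nb>0$.

\subsection{Required photon number}\label{ssec:cost}

For the swap pulse of Sec.~\ref{sec:link}, the condition $m\ge8+6\sqrt2$ reads $3.597\,\nb(\nb+1)\ge16.49\,(1+0.196\,\nb)$.
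It holds at $\nb=2.1$, which is 10.1~dB of two-mode squeezing.

For a general pulse, $\ell\le2(1-|r|)\le2|1-r|=4\sqrt\eta$.
With $z=\sqrt\eta\,\nb$, equation~(\ref{eq:m}) gives
\begin{equation}
m\ge\frac{4z^2}{1+4z}\ge z-\frac14 .
\end{equation}
Thus $\nb=17/\sqrt\eta$ suffices for a Bell state, and $\nb=8d^2/\sqrt\eta$ suffices in dimension $d$.

For the converse, take any separable input, with arbitrary local memories and on average at most $\nb$ photons in each cavity.
Let $\hat n_-=\hat a_-^\dag\hat a_-$, so that $\langle\hat n_-\rangle\le2\nb$.
The Kraus operator of equation~(\ref{eq:link}) for no photon loss is $r^{\hat n_-}$.
Applying it to a purification shows that the root fidelity between input and output is at least
\begin{equation}
\big|\langle r^{\hat n_-}\rangle\big|\ge1-|1-r|\langle\hat n_-\rangle\ge1-4\sqrt\eta\,\nb ,
\end{equation}
where we used $|1-r^n|\le n|1-r|$.
Suppose an LOCC map takes the output to a Bell state.
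It takes the input to a separable state, whose root fidelity with a Bell state is at most $1/\sqrt2$.
Fidelity cannot decrease under a channel, so
\begin{equation}
\nb\ge\frac{1-1/\sqrt2}{4\sqrt\eta}>\frac{0.07}{\sqrt\eta}.
\end{equation}

\subsection{Schemes without idlers}\label{ssec:noidler}

In this subsection $x_j$ is the position quadrature of cavity $j$.
Prepare each cavity with wavefunction $\exp(-e^{2s}x_j^2/2)$, for which $\nb=\sinh^2s$.
Because $x_1^2+x_2^2=x_+^2+x_-^2$, the dark and bright modes are in a product state.
A pulse of length $T_0$ replaces the bright mode with vacuum, and so produces equation~(\ref{seq:pure}) directly.
The remaining steps are unchanged, with
\begin{equation}
q=\frac{\sqrt{\nb+1}-1}{\sqrt{\nb+1}+1}.
\end{equation}
The threshold is $\nb=4d(d-1)$, or 8 photons (15.3~dB) for a Bell state.
At $\nb=2$ the success probability is $2q=4-2\sqrt3\approx0.54$.

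To lower the threshold, add a sum-frequency pump of relative strength $1/\sqrt2$ in each module.
This replaces $\hat a_j$ in equation~(\ref{seq:H}) by $\hat a_j-\hat a_j^\dag/\sqrt2=\tilde a_j/\sqrt2$.
Here $\tilde a_j=\sqrt2\,\hat a_j-\hat a_j^\dag$ is a local mode with position $\tilde x_j=(\sqrt2-1)x_j$.
Section~\ref{sec:link} applies to the modes $\tilde a_j$ with $g$ replaced by $g/\sqrt2$.
For $\kb<4g$ there is again a pulse with $r=0$, of length 461~ns for the parameters above.

Now prepare each cavity with wavefunction $\exp[-(1+\sqrt2)^2x_j^2/2]$, which has $\nb=1$ (7.7~dB).
This equals $\exp[-(1+\sqrt2)^4\tilde x_j^2/2]$.
The pulse therefore produces equation~(\ref{seq:pure}) in the coordinates $\tilde x_j$ with $e^{2s}=(1+\sqrt2)^4$, exactly the Bell state threshold.
Since $e^{s/2}\tilde x_j=x_j$, no further squeezing is needed.
Up to a $\pi$ rotation of one cavity, the state after the pulse is $\sum_n2^{-(n+1)/2}\ket{n,n}$.

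\section{Comparison to earlier protocols}\label{sec:comparison}

\subsection{Fock, binomial and cat states}

Consider a protocol that starts from a separable state and alternates LOCC with a bounded number of conversion pulses.
The modules may hold arbitrary memories.
Each pulse starts with an empty bus, has $\kb>0$, and may use any beamsplitter couplings $g_1(t),g_2(t)$ and any detunings.
Assume that at the start of each pulse, each cavity is supported on the span of finitely many displaced Fock states.
We show that the protocol cannot produce a Bell state with both fidelity one and probability one.

Resolve the protocol into pure-state histories by recording all local outcomes and measuring the environment after each pulse.
The basis of the latter measurement may depend on the history, since it does not affect the averaged state.
Local operations take product states to product states, and a product state has Bell fidelity at most $1/2$.
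By induction on the pulses, it suffices to show that any allowed product input $\ket{\psi_1}\ket{\psi_2}$ remains a product for some environment outcome of nonzero probability.

A pulse maps the two-cavity coherent state $\ket{\boldsymbol\alpha}$ to $\ket{M\boldsymbol\alpha}\ket{W\boldsymbol\alpha}_\mathrm{env}$, where $M$ and $W$ are $2\times2$ matrices with $M^\dag M+W^\dag W=1$.
Suppose first that column $j$ of $W$ vanishes.
A photon starting in cavity $j$ is then never lost.
Since $\kb>0$, it never occupies the bus, and so it stays in cavity $j$.
The relation $M^\dag M+W^\dag W=1$ then forces $M$ to be diagonal, and the pulse is a local operation.

Otherwise there is a unit vector $\mathbf w$ such that $\hat J=\mathbf w^\dag W\hat{\mathbf a}=v_1\hat a_1+v_2\hat a_2$ has $v_1v_2\ne0$.
Finding $n$ photons in the environment mode $\mathbf w$, and none elsewhere, applies $\hat\Gamma\hat J^n/\sqrt{n!}$.
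Here the no-loss operator $\hat\Gamma$ takes $\ket{\boldsymbol\alpha}$ to a nonzero multiple of $\ket{M\boldsymbol\alpha}$.
For any polynomial $P$, projecting the environment onto a suitable finite superposition therefore applies a nonzero multiple of $\hat\Gamma P(\hat J)$.

Displaced Fock states are generalized eigenvectors of $\hat a_j$.
We can thus write $\ket{\psi_j}$ as a finite sum of nonzero components $\ket{\psi_{j,\alpha}}$, each annihilated by a power of $\hat a_j-\alpha$.
Choose $\alpha_j$ to maximize $v_j\alpha$, ordering complex numbers by real part and then by imaginary part.
No other pair of components has the eigenvalue $f=v_1\alpha_1+v_2\alpha_2$ of $\hat J$.
The input lies in a finite-dimensional invariant subspace of $\hat J$, on which the projection onto a generalized eigenspace is a polynomial in $\hat J$.
Some polynomial therefore selects $\ket{\psi_{1,\alpha_1}}\ket{\psi_{2,\alpha_2}}$.

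Let $n_j$ be the largest power for which $\ket{\phi_j}=(\hat a_j-\alpha_j)^{n_j}\ket{\psi_{j,\alpha_j}}$ is nonzero.
Only one term of the binomial expansion survives in
\begin{equation}
(\hat J-f)^{n_1+n_2}\ket{\psi_{1,\alpha_1}}\ket{\psi_{2,\alpha_2}}
=\binom{n_1+n_2}{n_1}v_1^{n_1}v_2^{n_2}\,\ket{\phi_1}\ket{\phi_2}\ne0 .
\end{equation}
Each $\ket{\phi_j}$ is annihilated by $\hat a_j-\alpha_j$, so it is a coherent state times a state of the local memory.
The operator $\hat\Gamma$ maps their product to a nonzero product state, which completes the proof.

\subsection{Direct transfer with any code}

Transfer into an empty cavity is a pure-loss channel of transmissivity $\eta<1$.
Exact recovery at the receiver requires the complementary output to be the same for all code states \cite{KL}.
If the input has normally ordered characteristic function $\varphi(\xi)$, the complementary output has $\varphi(\sqrt{1-\eta}\,\xi)$, which determines the input uniquely.
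Distinct code states therefore have distinct complementary outputs.
This elementary argument holds for any number of modes, and it includes normalizable grid states.

\subsection{Shaped single-photon pulses}\label{ssec:shaped}

Let one photon start in cavity 1, with arbitrary detunings and couplings $|g_j(t)|\le g$, and let both cavities decay at rate $\kc$.
Write $\alpha_1,\alpha_2,\beta$ for the amplitudes of the photon in the cavities and the bus, and set $R^2=|\alpha_1|^2+|\alpha_2|^2$.
The equations of motion give $\mathrm d|\alpha_j|/\mathrm dt\le g|\beta|$, and hence $\mathrm d|\alpha_1\alpha_2|/\mathrm dt\le\sqrt2\,g|\beta|R$.
The probability that the photon is lost is
\begin{equation}
\epsilon=\int_0^T\big(\kb|\beta|^2+\kc R^2\big)\,\mathrm dt\ge2\sqrt{\kb\kc}\int_0^T|\beta|R\,\mathrm dt .
\end{equation}
At the end of the pulse we therefore have $2|\alpha_1\alpha_2|\le K\epsilon$, with $K=\sqrt2\,g/\sqrt{\kb\kc}$, and also $R^2\le1-\epsilon$.
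The fidelity to any state $(\ket{10}+e^{i\theta}\ket{01})/\sqrt2$ obeys
\begin{equation}
F\le\tfrac12\big(|\alpha_1|+|\alpha_2|\big)^2\le\min\Big\{1-\epsilon,\ \tfrac12\big[1+(K-1)\epsilon\big]\Big\}.
\end{equation}
For $K\ge1$ the right side is largest at $\epsilon=1/(K+1)$, so $1-F\ge1/(K+1)$.
The parameters of Table~\ref{tab:compare} give $K=103.7$ and $1-F\ge0.95\%$.

\section{Effect of imperfections}

\subsection{Cavity decay, heating and miscalibration}\label{ssec:bound}

Let $\Lambda$ be the decoder of Sec.~\ref{sec:protocol}, operated at or above threshold, and let $\hat E=\Lambda^\dag(\ket{\Phi_d}\bra{\Phi_d})$.
Then $0\le\hat E\le1$, and $\hat E$ has expectation value one on every state in $\mathcal S$.
It follows that $1-\hat E$ vanishes on $\mathcal S$, so $1-\hat E\le1-\hat\Pi$, where $\hat\Pi$ projects onto $\mathcal S$.
Since $\mathcal S$ is the joint vacuum of the modes $\hat N_i$, any state entering the decoder satisfies
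\begin{equation}\label{seq:bound}
1-F\le\sum_i\langle\hat N_i^\dag\hat N_i\rangle .
\end{equation}
For $d=2$, the mean infidelity of the teleported qubit is $\tfrac23(1-F)$ \cite{Horodecki}.

Let all four local modes decay into vacuum at rate $\kc$ during the pulse, and set $\gamma=1-e^{-\kc T}\le\kc T$.
Let the bus and its reservoir have occupation $\nth$.
Denote the true coefficient of $\hat a_-(0)$ in $\hat a_-(T)$ by $r'$.
The decoder uses a value $r$, with $\ell=1-|r|^2$ as before, and we define the mismatch $\delta=r'-r\sqrt{1-\gamma}$.

The modes $\hat a_+$ and $\hat c_\pm$ evolve as $\hat o\to\sqrt{1-\gamma}\,\hat o+\sqrt\gamma\,\hat v$, each with its own vacuum mode $\hat v$.
Hence $\hat N_1$ and $\hat N_2$ each acquire occupation $\gamma\lambda^2/(1-\lambda^2)=\gamma\nb$.
For the third mode,
\begin{equation}
\sqrt{1-|r|^2\lambda^2}\;\hat N_3=r'\big[\hat a_-(0)-\lambda\hat c_-^\dag(0)\big]+\delta\lambda\,\hat c_-^\dag(0)-r\lambda\sqrt\gamma\,\hat v^\dag+\hat h ,
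\end{equation}
where $\hat h$ is a combination of annihilation operators of the initial bus and the reservoirs, with squared norm $1-|r'|^2$.
The first term annihilates the initial state.
The other three are independent with zero mean, and contribute $|\delta|^2\nb$, $|r|^2\lambda^2\gamma$, and at most $(1-|r'|^2)\nth$.
Using $|r|^2\lambda^2/(1-|r|^2\lambda^2)\le\nb$, we obtain
\begin{equation}
1-F\le3\gamma\nb+\frac{\nb+1}{1+\ell\nb}\Big[(1-|r'|^2)\,\nth+|\delta|^2\nb\Big].
\end{equation}
With heating alone, $r'=r$ and the right side is at most $\nth$.
With decay alone and $\kc\le\kb$, the ratio $r'/\sqrt{1-\gamma}$ is the value of $r$ for a link with bus decay rate $\kb-\kc$.
Calibrating the decoder to this value sets $\delta=0$ and gives $1-F\le3\nb\kc T$.

Equation~(\ref{seq:bound}) also applies to the schemes without idlers, now with two modes.
We take $\nth=0$ and time the pulse so that $r'=0$.
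This replaces $\kb$ by $\kb-\kc$ in equation~(\ref{seq:T0}), which can only shorten the pulse.
With conversion alone, $\hat N_1=\hat a_+\cosh s+\hat a_+^\dag\sinh s$ has occupation $\gamma\nb$ and $\hat N_2=\hat a_-$ is empty, so $1-F\le\nb\kc T$.

With the extra pump, $\hat N_1=\sqrt2\,\hat a_++\hat a_+^\dag$ has occupation $\gamma$.
The mode $\hat N_2=\tilde a_-$ is driven by the noise $\sqrt{\kc}\,(\sqrt2\,\hat v_\mathrm{in}-\hat v_\mathrm{in}^\dag)$ through a response function of modulus at most one.
Its occupation is at most $\kc T$, so $1-F\le2\kc T$.
These three bounds give the last three rows of Table~\ref{tab:compare}.

\subsection{Bus at arbitrary temperature}\label{ssec:thermal}

We return to lossless local modes and let $\hat e$ be thermal.

First we show that exactness is impossible when $\nth>0$ and $\ell>0$.
The output is the zero-temperature output averaged over displacements of $\hat a_-$ with a strictly positive density.
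Its kernel, and therefore its support, is invariant under all such displacements.
These act irreducibly on the bright-mode space $\mathcal H_-$.
The support is thus $\mathcal K\otimes\mathcal H_-$, where $\mathcal K$ is the support of the reduced state of the dark mode and all local memories.
The pulse does not change that reduced state, so the support of the output contains the support of the separable input.
An LOCC map that turned the output into an exact Bell state would do the same to the input, which is impossible.

To derive equation~(\ref{eq:thermal}), note from equation~(\ref{seq:key}) that $\hat A_-$ is a passive combination of a vacuum mode and $\hat e$.
It is thermal, with occupation $n'=\ell\nth/(1-|r|^2\lambda^2)\le\nth$.
The displacement in Sec.~\ref{ssec:measure} depends only on $y_+$ and acts only on $x_+$.
Averaged over outcomes, it leaves $\hat A_+$ squeezed as before and $\hat A_-$ in this thermal state.
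With $\hat p_j$ conjugate to $\hat x_j$, the commuting variables $\hat U=\hat x_1+\hat x_2$ and $\hat V=\hat p_1-\hat p_2$ are centered Gaussians with variances $1/(2m+1)$ and $2n'+1$.
Equal local squeezing brings both variances to
\begin{equation}
\sigma^2=\sqrt{\frac{2n'+1}{2m+1}} .
\end{equation}

Following Ref.~\cite{GP}, module $j$ measures the commuting operators $e^{2i\sqrt\pi\hat x_j}$ and $e^{2i\sqrt\pi\hat p_j}$.
This gives its position $\xi_j$ and momentum $\nu_j$ modulo $\sqrt\pi$.
Module 1 reports its values, and module 2 chooses representatives with $|\xi_1+\xi_2|\le\sqrt\pi/2$ and $|\nu_1-\nu_2|\le\sqrt\pi/2$.
After the measurement, $\hat Z_j=e^{i\sqrt\pi(\hat x_j-\xi_j)}$ and $\hat X_j=e^{i\sqrt\pi(\hat p_j-\nu_j)}$ anticommute and square to one, so they define a qubit in each module.

With this choice of representatives, $\hat Z_1\hat Z_2=(-1)^{[\hat U/\sqrt\pi]}$ and $\hat X_1\hat X_2=(-1)^{[\hat V/\sqrt\pi]}$, where $[\,\cdot\,]$ denotes the nearest integer.
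These functions have period $2\sqrt\pi$.
They therefore commute with all four measured operators, and their statistics can be evaluated before the measurement.
Each equals $-1$ with probability at most
\begin{equation}
\mathrm{erfc}\Big(\sqrt{\frac{\pi}{8\sigma^2}}\,\Big)\le\exp\Big(-\frac{\pi}{8\sigma^2}\Big).
\end{equation}
The Bell state is the joint $+1$ eigenstate of the two operators, so adding the two probabilities gives equation~(\ref{eq:thermal}).

\end{document}
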